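\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{frontmatter}

\title{Compact sets in $\R^d$ on which H\"older-like classes have a constructive
description by harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all compact sets $K\subset\R^d$, $d\ge2$, and all moduli of
continuity $\omega$ for which the class $H^\omega(K)$ is described by the rate
of harmonic approximation in the $\delta$-neighborhoods of $K$. The criterion
involves the first Dirichlet eigenvalues of these neighborhoods. For
Dini-regular $\omega$, and only for such $\omega$, it reduces to porosity. We
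also solve the problem for arbitrary thinner neighborhoods. This gives a
description on every rectifiable arc, with the best possible width of the
neighborhoods.
\end{abstract}

\begin{keyword}
Constructive description\sep H\"older classes\sep Harmonic functions\sep
Porous sets\sep Lipschitz harmonic capacity
\MSC[2020] 41A30\sep 41A27\sep 31B05
\end{keyword}

\end{frontmatter}

\section{Introduction}

Theorems of Jackson--Bernstein type recognize the smoothness of a function from
the speed at which it can be approximated. For sets in the complex plane,
V.~K.~Dzyadyk and his successors built such a theory with polynomials as
approximants and conformal mapping as the main tool (see \cite{DS}).
V.~V.~Andrievskii \cite{An} obtained results of the same kind for harmonic
polynomials.

Conformal mapping is not available in space. T.~A.~Alexeeva and N.~A.~Shirokov
\cite{AS} let the width of a neighborhood play the role of the degree. They
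proved that, for a chord-arc curve $K\subset\R^3$ and a modulus of continuity
$\omega$ obeying two Dini-type conditions, $f$ belongs to $H^\omega(K)$ if and
only if for each $\delta$ there is a function $v_\delta$, harmonic in the
$\delta$-neighborhood $\Omega_\delta$ of $K$, such that
\begin{equation}\label{star}
|v_\delta-f|\le C_f\,\omega(\delta)\ \text{ on }K,\qquad
|\nabla v_\delta|\le C_f\,\frac{\omega(\delta)}{\delta}\ \text{ on }\Omega_\delta .
\tag{$\star$}
\end{equation}
(In \cite{AS} the second bound is stated on
$\Omega_\delta\setminus\Omega_{\delta/2}$, which is equivalent by the maximum
principle.)

D.~A.~Pavlov \cite{Pav} carried this theorem over to certain sets of
codimension two in $\R^d$. G.~Rozenblum and Shirokov treated Ahlfors regular
sets of dimension $d-2$ and solutions of second order elliptic equations, first
for the classes $H^\omega$ \cite{RS1} and then for classes of higher smoothness
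\cite{RS2}; for higher smoothness on curves see also \cite{AS2}. The most
general theorem on \eqref{star} known to us is due to Shirokov and A.~V.~Vasin
\cite{SV}. It covers all porous compact sets in $\R^d$, $d\ge3$, and all moduli
of continuity. The geometric hypotheses in all these papers are sufficient
conditions.

Here we find the necessary and sufficient condition, with no assumption on $K$
or $\omega$. It shows that porosity is necessary when $\omega$ satisfies the
first condition of \cite{AS}, and that it is not necessary for any other
$\omega$. In particular, the theorem of \cite{AS} fails for some rectifiable
arcs. We then ask whether the description can be restored by using thinner
neighborhoods, and obtain a criterion for this as well. On every rectifiable arc
in $\R^3$ the accuracy $\omega(t)$ is attained in the neighborhood of width
$t^{3/2}$, and this width is sharp. We always deal with the whole class
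$H^\omega(K)$; subclasses of functions harmonic in the interior of $K$ are not
considered.

For $\delta$-neighborhoods we solve a Dirichlet problem and estimate the
solution with exponential weights in the manner of S.~Agmon \cite{Ag}. The
resulting bound is akin to the known comparison of the torsion function with the
first eigenvalue \cite{BC}. For general neighborhoods we follow the scheme of
A.~G.~Vitushkin \cite{Vi}, localization followed by matching of moments. It was
adapted to harmonic approximation in the $C^1$-norm by P.~V.~Paramonov
\cite{Par}, and is also the method of \cite{SV}.

The results are stated in Section~2. Section~3 proves Theorem~\ref{t:order}, the
estimate on which Theorem~\ref{t:main} rests. Sections~4--7 prove
Theorems~\ref{t:main}--\ref{t:arc}, and Section~8 proves Theorem~\ref{t:glue}.

\section{Main results}

Throughout, $d\ge2$, $K\subset\R^d$ is a nonempty compact set, $B_r(x)$ is an
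open ball, and $\Omega_\delta=\Omega_\delta(K)=\bigcup_{x\in K}B_\delta(x)$.
Functions are real-valued; complex ones are handled by taking real and imaginary
parts. The letters $C,c$ denote positive constants that may change from line to
line.

A modulus of continuity is a continuous, nondecreasing, subadditive function
$\omega$ on $[0,\infty)$ that vanishes only at $0$. It satisfies
\begin{equation}\label{sub}
\omega(s)\le 2\,\frac st\,\omega(t),\qquad 0<t\le s .
\end{equation}
The class $H^\omega(K)$ consists of the functions on $K$ for which
$[f]_\omega=\sup_{x\ne y}|f(x)-f(y)|/\omega(|x-y|)$ is finite. We call $\omega$
\emph{Dini-regular} if
\begin{equation}\label{dini}
\int_0^x\frac{\omega(t)}t\,dt\le C'\omega(x),\qquad 0<x\le1 .
\end{equation}
This is the first of the two conditions in \cite{AS}. It holds for
$\omega(t)=t^\alpha$, $0<\alpha\le1$.

For a bounded open set $\Omega$ let $\rho(\Omega)$ be the least constant such
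that
\begin{equation}\label{fr}
\|\varphi\|_2\le\rho(\Omega)\,\|\nabla\varphi\|_2,\qquad \varphi\in H^1_0(\Omega).
\end{equation}
Thus $\rho(\Omega)^{-2}$ is the first Dirichlet eigenvalue of $-\Delta$ in
$\Omega$. By a theorem of Maz'ya and Shubin \cite{MS}, which we shall not need,
$\rho(\Omega)$ is comparable to the supremum of the radii of balls that lie in
$\Omega$ up to a set of small relative capacity. We put
\[
\rho_K(\delta)=\rho(\Omega_\delta(K)).
\]
Since $\rho$ is monotone and $\rho(B_r(x))=c_dr$, we have
$c_d\delta\le\rho_K(\delta)\le c_d(\diam K+\delta)$.

\begin{thm}\label{t:main}
For any compact set $K$ and any modulus of continuity $\omega$ the following are
equivalent.
\begin{enumerate}
\item[(a)] For every $f\in H^\omega(K)$ there are a constant $C_f$ and functions
$v_\delta$, $0<\delta\le1$, harmonic in $\Omega_\delta$ and satisfying
\eqref{star}.
\item[(b)] There is a constant $C$ such that
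\begin{equation}\label{crit}
\omega(\rho_K(\delta))\le C\,\omega(\delta),\qquad 0<\delta\le1 .
\end{equation}
\end{enumerate}
\end{thm}

The inverse theorem holds on every $K$. Indeed, \eqref{star} implies that $f$ is
bounded, and taking $\delta=2|x-y|$ gives
$|f(x)-f(y)|\le 3C_f\,\omega(2|x-y|)$ for $x,y\in K$ with $|x-y|\le1/2$. So
\eqref{crit} is exactly the condition under which \eqref{star} describes
$H^\omega(K)$.

The set $K$ is \emph{porous} if there is $a\in(0,1/2)$ such that every ball
$B_r(x)$ contains a ball of radius $ar$ that does not meet $K$.

\begin{thm}\label{t:por}
\begin{enumerate}
\item[(a)] A porous set satisfies \eqref{crit} for every $\omega$. If $\omega$
is Dini-regular, then only porous sets satisfy \eqref{crit}.
\item[(b)] If $\omega$ is not Dini-regular, then some non-porous compact set
satisfies \eqref{crit}.
\item[(c)] A set $K$ satisfies \eqref{crit} for at least one $\omega$ if and
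only if every continuous function on $K$ is a uniform limit of functions
harmonic near $K$.
\end{enumerate}
\end{thm}

For example, if $\omega(t)=1/\log(e^2/t)$ on $(0,1]$, then \eqref{crit} says
that $\rho_K(\delta)=O(\delta^\beta)$ for some $\beta>0$. By the Faber--Krahn
inequality $\rho(\Omega)\le C|\Omega|^{1/d}$, this holds for every set of upper
Minkowski dimension less than $d$.

When \eqref{crit} fails, we may try thinner neighborhoods. (Wider ones are ruled
out already for a segment by \cite[Theorem~2]{AS}.) Let $U_t$, $0<t\le1$, be
open sets with $K\subset U_t\subset\Omega_t$. We call the family $\{U_t\}$
\emph{admissible} for $\omega$ if for every $f\in H^\omega(K)$ there are a
constant $C_f$ and functions $v_t$ harmonic in $U_t$ such that
\begin{equation}\label{adm}
|v_t-f|\le C_f\,\omega(t)\ \text{ on }K,\qquad
\Lip(v_t;U_t)\le C_f\,\frac{\omega(t)}t .
\end{equation}
Here $\Lip(v;U)=\sup_{x,y\in U,\ x\neq y}|v(x)-v(y)|/|x-y|$. We use the Lipschitz
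constant because a thin neighborhood need not contain the segments joining
nearby points of $K$. As before, \eqref{adm} implies $f\in H^\omega(K)$, so every
admissible family gives a constructive description.

For $E\subset\R^d$ and $0<t\le s$ define
\[
\gamma_t(E;x,s)=\sup\,\langle\Delta u,1\rangle .
\]
The supremum is over Lipschitz functions $u$ on $B_{2s}(x)$ with $|u|\le1$ and
$|\nabla u|\le1/t$ such that $\supp\Delta u$ is a compact subset of
$E\cap B_s(x)$. The quantity
\[
\Gamma(U;t,s)=\inf_{x\in\R^d}s^{2-d}\,\gamma_t(\R^d\setminus U;x,s)
\]
is unchanged when $U$, $t$, $s$ are dilated by the same factor. We also use the
Lipschitz harmonic capacity (see \cite{Par})
\[
\kappa(E)=\sup\,\langle\Delta u,1\rangle ,
\]
where now $u$ is Lipschitz on $\R^d$, $|\nabla u|\le1$, $\nabla u(\infty)=0$,
and $\supp\Delta u$ is a compact subset of $E$.

\begin{thm}\label{t:gen}
\begin{enumerate}
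\item[(a)] A family $\{U_t\}$ is admissible for $\omega$ if and only if there
are $C,\gamma>0$ such that for every sufficiently small $t$ some $s\ge t$
satisfies
\begin{equation}\label{gcrit}
\omega(s)\le C\omega(t),\qquad \Gamma(U_t;t,s)\ge\gamma .
\end{equation}
\item[(b)] If $\omega$ is Dini-regular, then $\{U_t\}$ is admissible if and only
if there are $M\ge1$ and $c>0$ such that
\begin{equation}\label{kU}
\kappa(B_{Mt}(x)\setminus U_t)\ge c\,t^{d-1}\quad\text{for all $x\in\R^d$ and all small $t$}.
\end{equation}
\item[(c)] If $\omega$ is Dini-regular, then $K$ has an admissible family if and
only if there is $c>0$ such that
\begin{equation}\label{kK}
\kappa(B_r(x)\setminus K)\ge c\,r^{d-1}\quad\text{for all $x\in\R^d$ and all small $r$}.
\end{equation}
\end{enumerate}
The conditions in (b) and (c) are sufficient for every $\omega$.
\end{thm}

\begin{thm}\label{t:arc}
Let $0<\delta(t)\le t$.
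\begin{enumerate}
\item[(a)] If $|\Omega_{\delta(t)}(K)|=O(t^d)$, then $\{\Omega_{\delta(t)}(K)\}$
is admissible for every $\omega$. Hence every compact set of measure zero has an
admissible family, and for every rectifiable arc one can take
$\delta(t)=t^{d/(d-1)}$.
\item[(b)] If $\limsup_{t\to0}\delta(t)/t^{d/(d-1)}=\infty$, then there is a
rectifiable Jordan arc $L$ such that $\{\Omega_{\delta(t)}(L)\}$ is not
admissible for any Dini-regular $\omega$. This arc is not porous, so statement
(a) of Theorem~\ref{t:main} also fails on it for all such $\omega$.
\end{enumerate}
\end{thm}

Theorem~\ref{t:main} follows from the exact order of approximation on an
arbitrary set, which we find for a general operator $\LL=\dv(A\nabla)$. Here $A$
is a real measurable matrix on $\R^d$ with $A\xi\cdot\xi\ge\nu|\xi|^2$ and
$|A\xi|\le\nu^{-1}|\xi|$, where $0<\nu\le1$. A \emph{solution} is a continuous
weak solution of $\LL v=0$. Put
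\[
E_\delta(f)=\inf_v\ \sup\{|v(y)-f(x)|:\ x\in K,\ |y-x|<\delta\},
\]
where $v$ runs over the solutions in $\Omega_\delta$.

\begin{thm}\label{t:order}
There are $c,C>0$, depending only on $d$ and $\nu$, such that for all $K$,
$\omega$ and $\delta>0$
\[
c\,\omega(\rho_K(\delta))\le\omega(\delta)+\sup_{[f]_\omega\le1}E_\delta(f)
\le C\,\omega(\rho_K(\delta)).
\]
\end{thm}

The same method gives a local-to-global principle, which applies to higher
smoothness.

\begin{thm}\label{t:glue}
The set $K$ is porous if and only if there is a constant $C$ with the following
property. Let $0<\delta\le1$, $\sigma>0$, and let $u_x$, $x\in K$, be solutions
in $B_{4\delta}(x)$ such that $|u_x-u_{x'}|\le\sigma$ wherever both are defined.
Then there is a solution $v$ in $\Omega_\delta$ such that $|v-u_x|\le C\sigma$
in $B_\delta(x)$ for all $x\in K$.
\end{thm}

The classes in \cite{RS2} are defined by the existence of such local
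approximants with $\sigma=C\delta^r\omega(\delta)$. Thus Theorem~\ref{t:glue}
extends the direct part of \cite[Theorem~1.2]{RS2} from $(d-2)$-regular sets and
$C^3$ coefficients to porous sets and measurable coefficients.

\section{Proof of Theorem~\ref{t:order}}

We begin with some standard facts. A function $f$ with $[f]_\omega\le1$ extends
to $\R^d$ with the same bound, by McShane's formula
$f(y)=\inf_{x\in K}(f(x)+\omega(|x-y|))$. The mollification $f_r$ of this
extension at scale $r$ satisfies
\begin{equation}\label{moll}
|f_r-f|\le\omega(r),\qquad |\nabla^kf_r|\le C\omega(r)r^{-k},\quad k=1,2 .
\end{equation}
It follows from \eqref{sub} that
\begin{equation}\label{test}
[e]_\omega\le 2/\omega(r)\quad\text{if }\ 0\le e\le1\ \text{ and }\ \Lip(e;\R^d)\le1/r .
\end{equation}

We also use the local maximum principle \cite[Theorems~8.17 and~8.25]{GT}. Let
$\Omega$ be any bounded open set, let $z\in H^1_0(\Omega)$ be extended by zero,
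and let $\LL z=\dv X$ in $\Omega$ with $X$ bounded. Then for every ball
\begin{equation}\label{DG}
\|z\|_{L^\infty(B_{r/2}(x))}\le C(d,\nu)\bigl(r^{-d/2}\|z\|_{L^2(B_r(x))}+r\|X\|_\infty\bigr).
\end{equation}
The same estimate with $X=0$ holds for every solution $z$ in $B_r(x)$.

\begin{lem}\label{l:agmon}
Let $\Omega$ be a bounded open set, $\rho=\rho(\Omega)$, and
$X,g\in L^2(\Omega)$. Let $z\in H^1_0(\Omega)$ be the weak solution of
$\LL z=\dv X+g$. For $x\in\R^d$ put $\eta(y)=\exp(-\varepsilon|y-x|/\rho)$, where
$\varepsilon=\nu^2/8$. Then
\[
\|\eta z\|_2\le 8\nu^{-1}\bigl(\rho\|\eta X\|_2+\rho^2\|\eta g\|_2\bigr).
\]
\end{lem}

\begin{proof}
The solution exists by the Lax--Milgram lemma. Put $a=\|\eta\nabla z\|_2$ and
$b=\|\eta z\|_2/\rho$. Since $|\nabla\eta|\le\varepsilon\eta/\rho$, inequality
\eqref{fr} for $\eta z$ gives $b\le a+\varepsilon b$, so $b\le2a$. Testing the
equation with $\eta^2z$, we get
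\begin{align*}
\nu a^2&\le2\varepsilon\nu^{-1}ab+\|\eta X\|_2(a+2\varepsilon b)+\rho\|\eta g\|_2\,b\\
&\le\tfrac12\nu a^2+2a\bigl(\|\eta X\|_2+\rho\|\eta g\|_2\bigr).
\end{align*}
Hence $b\le2a\le8\nu^{-1}(\|\eta X\|_2+\rho\|\eta g\|_2)$.
\end{proof}

\begin{lem}\label{l:low}
Let $\Omega$ be a bounded open set, $r>0$, and $e_x(y)=\min(|y-x|/r,\,1)$.
Suppose that for every $x$ in the lattice $\frac{r}{8\sqrt d}\Z^d$ there is a
solution $v_x$ in $\Omega$ with $|v_x-e_x|\le1/4$ in $\Omega$. Then
$\rho(\Omega)\le C_*r$, where $C_*=C_*(d,\nu)$.
\end{lem}

\begin{proof}
Fix a lattice point $x$ and put $w=\max(5/8-v_x,\,0)$. Then $0\le w\le1$,
$w=0$ in $\Omega\setminus B_r(x)$, and $w\ge1/4$ in $\Omega\cap B_{r/8}(x)$. Let
$\varphi\in C_c^\infty(\Omega)$. Testing $\LL v_x=0$ with $\varphi^2w$ gives
\[
\int\varphi^2A\nabla w\cdot\nabla w=-2\int\varphi w\,A\nabla w\cdot\nabla\varphi ,
\]
whence $\|\varphi\nabla w\|_2\le2\nu^{-2}\|w\nabla\varphi\|_2$. Therefore
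$\|\nabla(\varphi w)\|_2\le C\|\nabla\varphi\|_{L^2(B_r(x))}$. The function
$\varphi w\in H^1(\R^d)$ vanishes outside $B_r(x)$, so \eqref{fr} for a ball
yields
\[
\int_{B_{r/8}(x)}\varphi^2\le16\int(\varphi w)^2\le Cr^2\int_{B_r(x)}|\nabla\varphi|^2 .
\]
The balls $B_{r/8}(x)$ cover $\R^d$, and the balls $B_r(x)$ have bounded
overlap. Summing over the lattice proves the lemma.
\end{proof}

Now let $\Omega=\Omega_\delta$ and $\rho=\rho_K(\delta)$. If $f$ is defined on
$\R^d$ and $[f]_\omega\le1$ there, then
\begin{equation}\label{cmp}
\Bigl|E_\delta(f|_K)-\inf_v\sup_\Omega|v-f|\Bigr|\le\omega(\delta).
\end{equation}

To prove the upper bound, extend $f$ as above and put $X=A\nabla f_\rho$. By
\eqref{moll}, $\|X\|_\infty\le C\omega(\rho)/\rho$. Let $z\in H^1_0(\Omega)$
solve $\LL z=\dv X$, so that $v=f_\rho-z$ is a solution in $\Omega$. Since
$\|\eta\|_2=C\rho^{d/2}$, Lemma~\ref{l:agmon} gives
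\[
\|z\|_{L^2(B_\rho(x))}\le C\rho^{d/2}\omega(\rho)\quad\text{for all }x .
\]
By \eqref{DG} with $r=\rho$, we have $|z|\le C\omega(\rho)$. Thus
$|v-f|\le C\omega(\rho)$ in $\Omega$. It remains to use \eqref{cmp} and the
inequality $\omega(\delta)\le C\omega(\rho)$, which follows from
$\rho\ge c_d\delta$.

To prove the lower bound, take $r=\rho/(2C_*)$. By Lemma~\ref{l:low} there is
$x$ such that $\sup_\Omega|v-e_x|>1/4$ for every solution $v$. The function
$f=\frac12\omega(r)e_x$ has $[f]_\omega\le1$ by \eqref{test}, and \eqref{cmp}
gives
\[
\omega(\delta)+E_\delta(f|_K)\ge\omega(r)/8\ge c\,\omega(\rho).
\]
Theorem~\ref{t:order} is proved.

\section{Proof of Theorem~\ref{t:main}}

Here $\LL=\Delta$. Assume (b), and let $[f]_\omega\le1$ and $\delta\le1/2$. By
Theorem~\ref{t:order} there is a function $v$, harmonic in $\Omega_{2\delta}$,
such that $|v-f(x)|\le C\omega(\delta)$ in $B_{2\delta}(x)$ for all $x\in K$.
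The interior gradient estimate for $v-f(x)$ gives
$|\nabla v|\le C\omega(\delta)/\delta$ in $B_\delta(x)$. So $v$ satisfies
\eqref{star}. For $1/2<\delta\le1$ a constant function will do.

Assume (a). Integrating $\nabla v_\delta$ along the radii of the balls
$B_\delta(x)$, $x\in K$, we get $E_\delta(f)\le2C_f\,\omega(\delta)$. The space
$H^\omega(K)$ modulo constants is a Banach space with norm $[\,\cdot\,]_\omega$.
Each $E_\delta$ is a continuous seminorm on it, because
$E_\delta(f)\le\omega(\diam K)[f]_\omega$. By the uniform boundedness principle,
$E_\delta(f)\le C\omega(\delta)[f]_\omega$ with $C$ independent of $f$ and of
$\delta\le1$. The lower bound in Theorem~\ref{t:order} now gives \eqref{crit}.
Theorem~\ref{t:main} is proved.

\medskip
Harmonicity was used only through the interior gradient estimate. So
Theorem~\ref{t:main} holds, with the same condition \eqref{crit}, for every
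$\LL$ that has this estimate, in particular for the operators with Dini
continuous coefficients considered in \cite{RS1} (see \cite{GW}).

\section{Proof of Theorem~\ref{t:por}}

(a) We first show that
\begin{equation}\label{porrho}
K\text{ is porous}\iff\rho_K(\delta)\le C\delta\ \text{ for all }\delta>0 .
\end{equation}
Note that the bound on the right is automatic for $\delta\geq\delta_0>0$.

Let $K$ be porous. Every ball $B$ of radius $2\delta/a$ contains a ball of
radius $2\delta$ that misses $K$, and hence a ball of radius $\delta$ that
misses $\Omega_\delta$. So every $\varphi\in C_c^\infty(\Omega_\delta)$ vanishes
on a fixed proportion of $B$, and the Poincar\'e inequality gives
$\int_B\varphi^2\le C\delta^2\int_B|\nabla\varphi|^2$. Summing over a cover of
$\R^d$ with bounded overlap, we get $\rho_K(\delta)\le C\delta$.

Conversely, suppose that $\rho_K(\delta)\le C\delta$ and that $B_r(x)$ contains
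no ball of radius $ar$ missing $K$, where $a<1/2$. Then
$B_{r/2}(x)\subset\Omega_{ar}$, so $c_dr/2\le Car$. This is impossible for
$a<c_d/(2C)$, and \eqref{porrho} follows.

By \eqref{porrho} and \eqref{sub}, porous sets satisfy \eqref{crit}. If $\omega$
is Dini-regular, then
\begin{equation}\label{log}
\omega(t)\log\frac st\le\int_t^s\frac{\omega(\tau)}\tau\,d\tau\le C'\omega(s),
\qquad 0<t\le s\le1 .
\end{equation}
Under \eqref{crit} we have $\rho_K(\delta)\le1$ for small $\delta$, and
\eqref{log} shows that $\rho_K(\delta)/\delta$ is bounded. Hence $K$ is porous.

(b) For every $M>1$ there are arbitrarily small $t$ with
$\omega(Mt)<2\omega(t)$. Otherwise $\omega(M^{-j}x)\le2^{-j}\omega(x)$ for all
$j$ and all small $x$, and summing over $j$ would give \eqref{dini}. Take $M=2k$
and replace $t$ by the integer power of $2$ lying in $[t,2t)$. In this way we
choose inductively powers $t_k$ of $2$, $k\ge1$, such that the numbers
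$s_k=kt_k$ satisfy
\[
\omega(s_k)\le2\omega(t_k),\qquad s_{k+1}\le t_k/8 .
\]
The set $K=\bigcup_k\bigl(t_k\Z^d\cap[0,s_k]^d\bigr)$ is compact. It is not
porous, since $s_k/t_k\to\infty$.

For $k\ge2$ we have $K\subset t_{k-1}\Z^d\cup[0,s_k]^d$. If
$s_k\le\delta\le t_{k-1}/4$, then $\Omega_\delta$ lies in the union of the
disjoint cubes $m+(-\delta,2\delta)^d$, $m\in t_{k-1}\Z^d$. Therefore
$\rho_K(\delta)\le C\delta$. If $t_k/4\le\delta\le s_k$, then
$\rho_K(\delta)\le\rho_K(s_k)\le Cs_k$, and so
\[
\omega(\rho_K(\delta))\le C\omega(s_k)\le C\omega(t_k)\le C\omega(\delta).
\]
These two cases cover all small $\delta$, which proves \eqref{crit}.

(c) Suppose that \eqref{crit} holds for some $\omega$. Lipschitz functions belong
to $H^\omega(K)$ and are dense in $C(K)$, so Theorem~\ref{t:main} gives the
required approximation.

Conversely, suppose that all continuous functions are approximable, and fix
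$r>0$. All but finitely many of the functions $e_x$ in Lemma~\ref{l:low} equal
$1$ on $\Omega_1$. Approximate each of the others within $1/8$ on $K$ by a
function harmonic near $K$. For small $\delta$ these approximations hold within
$1/4$ on $\Omega_\delta$, so $\rho_K(\delta)\le C_*r$. Thus
$\rho_K(\delta)\to0$ as $\delta\to0$.

Choose $\delta_0=1$ and $\delta_{n+1}\le\delta_n/4$ with
$\rho_K(\delta_{n+1})\le\delta_n$. Let $\omega(\delta_n)=2^{-n}$, let $\omega$
be linear between these points, and let $\omega=1$ on $[1,\infty)$. This
function is concave, so it is a modulus of continuity. For
$\delta_{n+2}\le\delta\le\delta_{n+1}$ we have
$\omega(\rho_K(\delta))\le2^{-n}\le4\omega(\delta)$. Theorem~\ref{t:por} is
proved.

\section{Proof of Theorem~\ref{t:gen}}

Let $\Phi$ be the standard fundamental solution, $\Delta\Phi=\delta_0$. Fix
$\chi\in C_c^\infty(B_{5/3}(0))$ with $\chi=1$ in $B_{4/3}(0)$. Let $u$ be a
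function from the definition of $\gamma_t(E;x,1)$, and put
$w=\chi(\cdot-x)\,u$. Since $u$ is harmonic and bounded by $1$ in the shell
$1<|y-x|<2$, we have
\begin{equation}\label{cut}
\Delta w=\Delta u-h,\qquad |h|\le C,\qquad \supp h\subset B_2(x),\qquad
\int h=\langle\Delta u,1\rangle .
\end{equation}
The last equality holds because $w$ has compact support. Also
$|w|+t|\nabla w|\le C$.

\begin{lem}\label{l:solve}
Let $U$ be a bounded open set, $0<t\le s$, and $\Gamma(U;t,s)\ge\gamma>0$. For
every $G\in L^\infty(\R^d)$ there is a Lipschitz function $z$ on $\R^d$ such
that $\Delta z=G$ in $U$ and
\[
\|z\|_\infty+t\|\nabla z\|_\infty\le C(d,\gamma)\,s^2\|G\|_\infty .
\]
\end{lem}

\begin{proof}
We may assume that $s=1$ and $\|G\|_\infty=1$. For each $x$ choose $u$ in the
definition of $\gamma_t(\R^d\setminus U;x,1)$ with
$\langle\Delta u,1\rangle\ge\gamma/2$, and divide \eqref{cut} by this number. We
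obtain functions $w_x$, $h_x$ supported in $B_2(x)$ such that
\[
\Delta w_x=-h_x\ \text{ in }U,\qquad \int h_x=1,\qquad
|h_x|+|w_x|+t|\nabla w_x|\le C .
\]

Let $P_1,\dots,P_m$ be a basis of the polynomials of degree at most $2$. Fix
points $p_1,\dots,p_m$ such that the matrix $(P_l(p_i))$ is invertible. For
$j\in\Z^d$ and $N\ge1$,
\[
\int P_l\Bigl(\frac{y-j}N\Bigr)h_{j+Np_i}(y)\,dy=P_l(p_i)+O(1/N)
\]
uniformly in $j$. Fix $N=N(d,\gamma)$ so large that the matrices on the left
have uniformly bounded inverses. Let $Q_j=j+[0,1)^d$. Then there are numbers
$a_{ji}$ with $|a_{ji}|\le C$ such that
\[
k_j=G\,\mathbf 1_{Q_j}-\sum_{i=1}^m a_{ji}h_{j+Np_i}
\]
is orthogonal to all polynomials of degree at most $2$. We have $|k_j|\le C$ and
$\supp k_j\subset B_C(j)$. Since $|\nabla^n\Phi(y)|\le C|y|^{2-d-n}$ for
$n=3,4$, Taylor's formula gives
\begin{equation}\label{decay}
|\Phi*k_j(y)|+|\nabla\Phi*k_j(y)|\le C(1+|y-j|)^{-d-1},\qquad y\in\R^d .
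\end{equation}
Summing over the finitely many $j$ for which $Q_j$ meets $U$, put
\[
z=\sum_j\Bigl(\Phi*k_j-\sum_{i=1}^m a_{ji}w_{j+Np_i}\Bigr).
\]
In $U$ we have $\Delta z=\sum_jG\,\mathbf 1_{Q_j}=G$. The right-hand side of
\eqref{decay} has a bounded sum over $\Z^d$, and the supports of the functions
$w_{j+Np_i}$ have bounded overlap. Hence $|z|+t|\nabla z|\le C$.
\end{proof}

\emph{Sufficiency in} (a). Let $[f]_\omega\le1$, and let $s$ be as in
\eqref{gcrit}. Apply Lemma~\ref{l:solve} to $U_t$ and $G=\Delta f_s$. The
function $v_t=f_s-z$ is harmonic in $U_t$. By \eqref{moll} and $t\le s$,
\[
|v_t-f|+t|\nabla v_t|\le C\omega(s)\le C\omega(t)\quad\text{on }\R^d .
\]
This gives \eqref{adm} for small $t$. For the other $t$ a constant function will
do.

\emph{Necessity in} (a). Consider the seminorms
\[
q_t(f)=\inf_v\Bigl(\sup_K|v-f|+t\Lip(v;U_t)\Bigr),
\]
where $v$ is harmonic in $U_t$. As in Section~4, admissibility and the uniform
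boundedness principle give $q_t(f)\le C_0\,\omega(t)[f]_\omega$.

Fix a nonzero $\psi\in C_c^\infty(B_1(0))$ with $0\le\psi\le1$ and
$|\nabla\psi|\le1$. Choose $C_1$ so large that
\[
\varepsilon:=\frac{3C_0+2}{C_1}\le
\min\Bigl(1,\ \frac{\|\nabla\psi\|_2^2}{2\|\Delta\psi\|_1}\Bigr).
\]
For small $t$ there is $s>t$ with $\omega(s)=C_1\omega(t)$. By \eqref{sub},
$t/s\le2/C_1$. We show that $\Gamma(U_t;t,s)\ge c(d)$.

Let $x\in\R^d$ and $e(y)=\psi((y-x)/s)$. By \eqref{test} there is $v$, harmonic
in $U_t$, with
\[
\sup_K|v-e|+t\Lip(v;U_t)\le3C_0/C_1 .
\]
Every point of $U_t$ is within distance $t$ of $K$, so
$|v-e|\le3C_0/C_1+t/s\le\varepsilon$ in $U_t$. Extend $v$ to $\R^d$ with the same
Lipschitz constant, and then replace it by
$\max(e-\varepsilon,\min(v,e+\varepsilon))$. This does not change $v$ in $U_t$,
and now $|v-e|\le\varepsilon$ and $|\nabla v|\le1/t$ on all of $\R^d$.

After a translation and a dilation we may assume that $x=0$, $s=1$, and
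$e=\psi$. The distribution $T=-\psi\Delta v$ is supported in a compact subset of
$B_1(0)\setminus U_t$, and
\[
\langle T,1\rangle=-\int v\,\Delta\psi\ge\|\nabla\psi\|_2^2-\varepsilon\|\Delta\psi\|_1
\ge\tfrac12\|\nabla\psi\|_2^2 .
\]
Put $u=\Phi*T$. The identities
\[
\psi\Delta v=\Delta(\psi v)-2\dv(v\nabla\psi)+v\Delta\psi
=\Delta(\psi v)-2\nabla v\cdot\nabla\psi-v\Delta\psi
\]
give two formulas for $u$. Since $|v|\le2$ and $\Phi$, $\nabla\Phi$ are locally
integrable, the first formula shows that $|u|\le C$ in $B_2(0)$, and the second
that $|\nabla u|\le C/t$ there. Testing with $u/C$, we find that
$\gamma_t(\R^d\setminus U_t;0,1)\ge c(d)$. Part (a) is proved.

(b) For $0<t\le s$ we claim that
\begin{equation}\label{kg}
\frac{\kappa(E\cap B_s(x))}{2s}\le\gamma_t(E;x,s)\le C\,\frac{\kappa(E\cap B_s(x))}{t}.
\end{equation}
For the left inequality, replace a function $u$ from the definition of $\kappa$
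by $(u-u(x))/(2s)$. For the right one, assume that $s=1$ and take $u$ from the
definition of $\gamma_t$. By \eqref{cut}, the potential
$\Phi*\Delta u=w+\Phi*h$ has gradient at most $C/t$ on $\R^d$, and this gradient
vanishes at infinity. This proves \eqref{kg}.

If \eqref{kU} holds, then \eqref{kg} and \eqref{sub} give \eqref{gcrit} with
$s=Mt$, for any $\omega$. Conversely, let $\omega$ be Dini-regular and let
\eqref{gcrit} hold. For small $t$ we have $s\le1$, and \eqref{log} gives
$s\le Mt$ with a fixed $M$. By \eqref{kg},
\[
\kappa(B_{Mt}(x)\setminus U_t)\ge\kappa(B_s(x)\setminus U_t)\ge c\,t\,s^{d-2}\ge c\,t^{d-1}.
\]

(c) Condition \eqref{kU} implies \eqref{kK}, because $K\subset U_t$. For the
converse we note that
\begin{equation}\label{vol}
\kappa(E)\ge c\,|E|/r\quad\text{for measurable }E\subset B_r(x).
\end{equation}
Indeed, for compact $F\subset E$ the potential $\Phi*\mathbf 1_F$ has gradient at
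most $Cr$.

Assume \eqref{kK} and fix a small $t$. Take a finite set $Y$ such that the balls
$B_t(y)$, $y\in Y$, cover $\Omega_{2t}$. For each $y\in Y$ choose a compact set
$F_y\subset B_t(y)\setminus K$ with $\kappa(F_y)\ge ct^{d-1}/2$. Let
$U_t=\Omega_\delta$, where $\delta\le t$ is so small that $\Omega_\delta$ misses
all the sets $F_y$. If $x\in\Omega_{2t}$, then $B_{2t}(x)\setminus U_t$ contains
some $F_y$. Otherwise it contains $B_t(x)$, and \eqref{vol} applies. Thus
\eqref{kU} holds with $M=2$. Theorem~\ref{t:gen} is proved.

\section{Proof of Theorem~\ref{t:arc}}

(a) If $M$ is large, then $\Omega_{\delta(t)}$ occupies at most half of any ball
$B_{Mt}(x)$. So \eqref{vol} gives \eqref{kU}, and the family is admissible. If
$|K|=0$, then $|\Omega_\delta|\to0$ as $\delta\to0$, so a suitable $\delta(t)$
exists. An arc of length $\Lambda$ is covered by at most $\Lambda/\delta+1$
closed balls of radius $\delta$. Hence $|\Omega_\delta|=O(\delta^{d-1})$, and
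$\delta(t)=t^{d/(d-1)}$ is suitable.

(b) By assumption, $\liminf_{t\to0}t^d/\delta(t)^{d-1}=0$. So we can choose $t_k$
such that $s_k=kt_k$ and $\delta_k=\delta(t_k)$ satisfy
\[
s_k\le2^{-k},\qquad s_k^d/\delta_k^{d-1}\le2^{-k}.
\]
Put $a_1=0$, $a_{k+1}=a_k+2s_k$, and $Q_k=[a_k,a_k+s_k]\times[0,s_k]^{d-1}$.
Divide $Q_k$ into $n_k^d$ equal cubes, where
$n_k=\lceil\sqrt d\,s_k/\delta_k\rceil$. Run a simple path along the edges of
this grid through all its vertices, visiting the layers $x_1=\mathrm{const}$ one
after another from left to right. The length of this path is at most
\[
(n_k+1)^ds_k/n_k\le Cs_k^d/\delta_k^{d-1}\le C2^{-k}.
\]
Join the end of the $k$th path to the beginning of the next one by a segment.
This segment crosses the slab between $Q_k$ and $Q_{k+1}$ and has length at most
$C2^{-k}$. Adding the limit point of the cubes, we obtain a rectifiable Jordan
arc $L$.

By construction, $Q_k\subset\Omega_{\delta(t_k)}(L)$, and $Q_k$ contains a ball of
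radius $kt_k/2$. Therefore \eqref{kU} fails for every $M$, and the family is not
admissible by Theorem~\ref{t:gen}(b). Since $\delta_k\le s_k/k$, the arc is not
porous, and the last assertion follows from Theorems~\ref{t:main}
and~\ref{t:por}(a). Theorem~\ref{t:arc} is proved.

\section{Proof of Theorem~\ref{t:glue}}

Suppose that the property holds, and let $f$ have Lipschitz constant at most $1$
on $K$. The constant solutions $u_x=f(x)$ satisfy the hypothesis with
$\sigma=8\delta$, so $E_\delta(f)\le8C\delta$. Theorem~\ref{t:order} with
$\omega(t)=t$ and \eqref{porrho} show that $K$ is porous.

Now let $K$ be porous and put $\Omega=\Omega_{2\delta}$. By \eqref{porrho},
$\rho(\Omega)$ is comparable to $\delta$. Let $\{x_j\}$ be a maximal
$\delta/2$-separated subset of $K$, and write $u_j=u_{x_j}$. The balls
$B_{5\delta/2}(x_j)$ cover $\Omega$. Take a smooth partition of unity
$\{\varphi_j\}$ on $\Omega$ such that $\varphi_j\ge0$, $\varphi_j=0$ outside
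$B_{3\delta}(x_j)$, and $|\nabla\varphi_j|\le C/\delta$. The function
$F=\sum_j\varphi_ju_j$ satisfies $\LL F=\dv X+g$ in $\Omega$, where
\[
X=\sum_ju_j\,A\nabla\varphi_j,\qquad g=\sum_jA\nabla u_j\cdot\nabla\varphi_j .
\]

Let $y\in\Omega$, put $D=\Omega\cap B_{\delta/4}(y)$, and choose $k$ with
$|y-x_k|<5\delta/2$. Since $\sum_j\nabla\varphi_j=0$, on $D$ we may replace $u_j$
by $u_j-u_k$ in both sums. Only a bounded number of indices $j$ contribute on
$D$. For each of them, $u_j-u_k$ is a solution in $B_{\delta/2}(y)$ bounded by
$\sigma$. Using Caccioppoli's inequality, we get
\[
\|X\|_{L^2(D)}\le C\sigma\delta^{d/2-1},\qquad
\|g\|_{L^2(D)}\le C\sigma\delta^{d/2-2}.
\]
Let $z\in H^1_0(\Omega)$ solve $\LL z=\dv X+g$. We sum the squares of these
estimates with the weight $\eta^2$ over a cover of $\Omega$ by sets $D$ with
bounded overlap. Lemma~\ref{l:agmon} then gives
\[
\|z\|_{L^2(B_{2\delta}(x))}\le C\sigma\delta^{d/2}\quad\text{for every }x .
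\]

The function $v=F-z$ is a solution in $\Omega$. For $x\in K$ we have
$|F-u_x|\le\sigma$ in $B_{2\delta}(x)$. So $v-u_x$ is a solution in this ball
with $L^2$-norm at most $C\sigma\delta^{d/2}$. By the interior case of
\eqref{DG}, $|v-u_x|\le C\sigma$ in $B_\delta(x)$. Theorem~\ref{t:glue} is
proved.

\end{document}
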